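# Coherence and Entropy of One-Dimensional Disordered Bosons at Finite Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder and temperature both reduce the coherence of a quantum gas, and separating them is a central difficulty in the study of the Bose glass. Experiments have done so with entropy measurements and a fitted thermal length, without a quantitative relation between the two. Here we prove such a relation for the Bose–Hubbard chain at any repulsion. In a random or quasiperiodic potential, doubling the temperature raises the inverse coherence length by at most the second Rényi entropy per site. For smooth random disorder, at low density or weak tunneling, this bound is saturated as $T\to0$, and

$$\xi^{-1}(T)=\xi_0^{-1}+\tfrac{\pi^2}{2}\kappa T+o(T),$$

where $\kappa$ is the ground-state compressibility. The thermal term equals $3/2$ times the entropy per site, whatever the interaction strength.

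## I. Introduction

Repulsive bosons in a disordered potential are predicted to form a compressible insulator, the Bose glass (BG) [1,2]. D'Errico and Tarallo have reviewed the evidence for this phase in one-dimensional (1D) quantum gases [3]. A central observation is the loss of coherence with increasing disorder [4]. It is attributed to localization, rather than heating, because the measured entropy does not grow. This inference assumes that entropy controls thermal decoherence.

Gori et al. [5] described the data through the ansatz

$$\xi^{-1}(T)=\xi_0^{-1}+\xi_T^{-1},\tag{1}$$

with a fitted length $\xi_T$, and tested it numerically on finite systems. Finite-temperature crossovers have also been studied by approximate renormalization methods [6]. Exact thermal lengths are known for clean integrable gases [7,8]. With disorder, exponential decay of correlations has been proved for hard-core bosons [9,10] and for ground states of weakly interacting quasiperiodic fermions [11]. To our knowledge, neither an entropy bound on $\xi_T^{-1}$ nor its low-temperature value in the BG has been established at finite interaction.

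In this work we obtain both. After stating the results, we derive the entropy bound from a positivity property of two copies of the system. We then study tunneling across rare barriers and the excitation spectra of the fragments between them, which together give the low-temperature law.

## II. Theoretical Background and Main Statements

Consider a finite open chain $\Lambda$ with

$$H=-J\sum_x(b_{x+1}^\dagger b_x+\mathrm{h.c.})+\frac U2\sum_x n_x(n_x-1)+\sum_x\epsilon_xn_x,$$

where $J,U>0$. We set $k_B=1$, $\beta=1/T$ and $K=H-\mu\hat N$, and work in the Gibbs state $\rho_T=e^{-\beta K}/Z$ at fixed $\mu$. The one-body density matrix and the second Rényi entropy are

$$g_{xy}(T)=\langle b_x^\dagger b_y\rangle,\qquad S_2(T)=-\ln\mathrm{Tr}\,\rho_T^2 .$$

For the infinite chain, the $\epsilon_x\in[-\Delta,\Delta]$ are stationary and ergodic. This includes independent random energies, and the quasiperiodic lattice with a uniformly distributed phase. Let $p(T,\mu)=\lim T\ln Z/|\Lambda|$, and let $s=\partial_Tp$ (either one-sided derivative) be the entropy per site. The Rényi entropy per site,

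$$s_2(T)=2\beta\,[p(T,\mu)-p(T/2,\mu)],\tag{2}$$

is the mean of $s$ over $[T/2,T]$.

**Theorem 1.** (a) *For arbitrary site energies, including a trap, and all $T>0$,*

$$g_{xy}(T)\ge e^{-S_2(T)}\,g_{xy}(T/2).\tag{3}$$

(b) *For an ergodic potential, the limit $\xi^{-1}(T)=-\lim_{L\to\infty}L^{-1}\ln g_{0L}(T)$ exists almost surely. It is nonrandom and independent of the choice of chains $\Lambda\supset[0,L]$, and*

$$\xi^{-1}(T)-\xi^{-1}(T/2)\le s_2(T).\tag{4}$$

With $\xi_0^{-1}=\limsup_{T\to0}\xi^{-1}(T)$, iteration gives

$$\xi^{-1}(T)-\xi_0^{-1}\le\sum_{k\ge0}s_2(2^{-k}T)\le2\int_0^T s(t)\,\frac{dt}{t}.\tag{5}$$

If $s(t)\le(t/T)s(T)$ for $t\le T$, the sum is at most $\frac32s(T)$. A decay rate larger than the sum cannot be due to temperature alone.

For the second result, the $\epsilon_x$ are independent, with a common density $f\in C^2(\mathbb R)$ whose support is $[-\Delta,\Delta]$. We assume that, for some $\mu_*$ and $\alpha>0$,

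$$\mathbb P(\epsilon_0\ge\mu_*+2J\cosh\alpha)\ge e^{-\alpha/10^4}.\tag{6}$$

The numerical constant is not optimized. Write $p_0(\mu)=p(0,\mu)$, and let $n=p_0'$ and $\kappa=p_0''$ be the ground-state filling and compressibility.

**Theorem 2.** *Assume (6), and let $U>0$ and $\mu<\mu_*$. Then $\kappa$ exists and is continuous, $\xi(T)$ converges to a finite length $\xi_0$ as $T\to0$, and*

$$\xi^{-1}(T)-\xi^{-1}(T/2)=s_2(T)+O(T^{6/5}),\tag{7}$$

$$\xi^{-1}(T)=\xi_0^{-1}+\int\ln\coth\frac{|E-\mu|}{2T}\,dn(E)+O(T^{6/5}).\tag{8}$$

*Moreover,*

$$\xi^{-1}(T)-\xi_0^{-1}=\frac{\pi^2}{2}\kappa(\mu)T+o(T)=\frac32\,s(T)+o(T).\tag{9}$$

Condition (6) does not involve $U$. It holds in two regimes.

* **Any disorder strength, low density.** Take $\mu_*=-\Delta-2J+J\alpha^2$ with $\alpha$ small. The probability in (6) is then $1-O(\alpha^2)$.
* **Any $\mu_*<\Delta$, weak tunneling.** Fix $2J\cosh\alpha=(\Delta-\mu_*)/2$ and take $J$ small. The filling at $J=0$ is at least $\mathbb P(\epsilon_0<\mu_*)$, so every filling $n<1$ is reached in this way.

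Since $n$ is continuously differentiable, Sard's lemma gives $\kappa>0$ for almost every filling in $(0,n(\mu_*))$. At those fillings the system is compressible with a finite coherence length, as expected of a BG, and (7) shows that the coefficient in (4) is optimal.

## III. Derivation of the Results

Constants $C,c>0$ may depend on the model parameters, on a bounded range of $\mu$ and on an upper bound for $T$. They do not depend on $T$ itself, on the sample or on its length. Constants $C_T,c_T$ may depend on $T$.

With $O(t)=e^{tK}Oe^{-tK}$ and time ordering $\mathcal T$, define

$$G_{xy}(t)=\langle\mathcal T\,b_y(t)b_x^\dagger\rangle,\qquad\chi_{xy}=\int_0^\beta G_{xy}(t)\,dt .$$

Both are nonnegative and symmetric in $x,y$, and $G_{xy}(\beta^-)=g_{xy}$. For an isolated interval $I$, let $X_I$ be $\chi$ between its two ends. The one-particle Hamiltonian is $h$.

The unique positive $N$-particle ground state is $\psi_N$, with energy $E_N$. The next $N$-particle energy is $E_N'$. We call the addition energies $\mu_N=E_N-E_{N-1}$ *levels*.

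### A. Two Copies of the System

The tools in this subsection adapt the duplicated variables of Ginibre and Lebowitz [12,13] and the ordering argument of Lieb and Mattis [14], and we claim no priority for them. Related quantum inequalities appear in [15–17]. The parity representation of the purity is the one used in beam-splitter measurements [18,19].

Take a second copy $b'_x$ in the same potential, and define bosonic modes $a_x,d_x$ by

$$b_x=\frac{a_x+id_x}{\sqrt2},\qquad b'_x=\frac{a_x-id_x}{\sqrt2}.$$

Then

$$b_x^\dagger b_y+b_x'^\dagger b'_y=a_x^\dagger a_y+d_x^\dagger d_y,\qquad n_xn'_x=\tfrac14(a_x^{\dagger2}+d_x^{\dagger2})(a_x^2+d_x^2).$$

The total on-site interaction is $\frac U2(n_x+n_x')(n_x+n_x'-1)-Un_xn'_x$. Hence $H+H'$ has nonpositive off-diagonal elements in the occupation basis of $a,d$, and $e^{-t(K+K')}$ has nonnegative entries. Exchange of the copies is the parity $(-1)^{\hat N_d}$.

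Let $A,D,B,B'$ be the sums of $a_x,d_x,b_x,b'_x$ over all sites. The vectors

$$\begin{aligned}\Omega_+&=(A^{\dagger2}+D^{\dagger2})^N|0\rangle\propto(B^\dagger B'^\dagger)^N|0\rangle,\\ \Omega_-&=A^\dagger D^\dagger(A^{\dagger2}+D^{\dagger2})^{N-1}|0\rangle\propto(B^{\dagger2}-B'^{\dagger2})(B^\dagger B'^\dagger)^{N-1}|0\rangle\end{aligned}$$

are strictly positive on the even and odd basis states with $2N$ particles, respectively. Evolving $\Omega_+$ for a long imaginary time shows that $\psi_N\otimes\psi_N$ has nonnegative components.

**Lemma 1.** *For space-time points $1,2,3,4$, put $G(1,2)=\langle\mathcal Tb(2)b^\dagger(1)\rangle$. In the Gibbs state, and in each $\psi_N$, each of the numbers*

$$Q_0=\langle\mathcal Tb(2)b(4)b^\dagger(1)b^\dagger(3)\rangle,\quad Q_1=G(1,2)G(3,4),\quad Q_2=G(1,4)G(3,2)$$

*is at most the sum of the other two.*

*Proof.* Time-ordered products of $a,a^\dagger,d,d^\dagger$ have nonnegative expectations in the doubled state. In the product defining $Q_0$, replace $b$ by $d$ at two points and by $a$ at the others. By number conservation in each copy, placing $d$ at $\{3,4\}$, $\{2,3\}$ or $\{2,4\}$ gives, respectively,

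$$\tfrac12(Q_0+Q_1-Q_2),\qquad\tfrac12(Q_0-Q_1+Q_2),\qquad\tfrac12(Q_1+Q_2-Q_0).\qquad\square$$

**Lemma 2.** *Let $V=\sum_x(n_x-\nu_x)(n'_x-\nu_x)$ with real $\nu_x$, and let $\lambda\le U$ and $N\ge1$. The lowest energy of $H+H'+\lambda V$ with particle numbers $(N,N)$ is at most that with $(N+1,N-1)$. Furthermore,*

$$0\le\mu_{N+1}-\mu_N\le E'_N-E_N.\tag{10}$$

*Proof.* The off-diagonal elements remain nonpositive, so each parity block has a nonnegative ground vector. This vector overlaps $\Omega_+$ or $\Omega_-$. The even minimum is therefore attained in the sector $(N,N)$, and the odd minimum in $(N\pm1,N\mp1)$.

Every energy of $(N+1,N-1)$ also occurs in the even block, by symmetrization. This proves the first claim and, at $\lambda=0$, the left inequality. The antisymmetrized product of the two lowest $N$-particle states is odd, so $E_N+E'_N\ge E_{N+1}+E_{N-1}$. $\square$

### B. Coherence

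*Proof of Theorem 1(a).* A product of matrices with nonnegative entries has nonnegative trace. Thus

$$0\le\mathrm{Tr}\Big[e^{-\beta(K+K')}\big(1-(-1)^{\hat N_d}\big)(a_x^\dagger a_y+d_x^\dagger d_y)\Big]=2Z(T)^2g_{xy}(T)-2Z(T/2)g_{xy}(T/2).$$

Since $Z(T/2)/Z(T)^2=e^{-S_2(T)}$, this is (3). $\square$

To reach the infinite chain, we need to control the effect of cutting a bond.

**Lemma 3.** *Allow each bond an arbitrary tunneling energy in $[0,J]$. Then $G_{xy}(t)\le C$, and*

$$[(h-\mu)\chi]_{xy}+w_{xy}\chi_{xy}=\delta_{xy},\qquad0\le w_{xy}\le2Ug_{xx}.\tag{11}$$

*If the bond $(u,v)$ has tunneling energy $j$, and $*$ is convolution on the time circle, then*

$$\partial_jG_{xy}=G_{xu}*G_{vy}+G_{xv}*G_{uy}-\zeta_{xy}(t)\,G_{xy},\qquad0\le\zeta_{xy}\le4\beta g_{uv}.\tag{12}$$

*Proof.* The function $\langle b_x^\dagger(t)b_x\rangle$ is convex and increases by one between $0$ and $\beta$. Its initial slope is therefore at most $T$. At a site of maximal density $\bar n$, this gives

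$$U\bar n(\bar n-1)\le T+(2J+\Delta+|\mu|)\bar n .$$

Cauchy–Schwarz and convexity then give $G_{xy}\le\bar n+1\le C$.

For $0<t<\beta$, the equation of motion is

$$\partial_tG_{xy}=-[(h-\mu)G]_{xy}-U\langle(b_x^\dagger b_x^2)(t)\,b_y^\dagger\rangle.\tag{13}$$

By Lemma 1, the last expectation lies in $[0,2g_{xx}G_{xy}]$. Integration yields (11).

Finally, $\partial_jG_{xy}$ is the time integral of two terms of the form $Q_0-Q_1$, one for each hopping direction, with $Q_1=g_{uv}G_{xy}$. Lemma 1 gives $Q_2-2Q_1\le Q_0-Q_1\le Q_2$, which is (12). $\square$

We record two consequences. First,

$$0\le\partial_j\ln Z=2\beta g_{uv}\le C\beta,\tag{14}$$

so the pressure exists, also at $T=0$. Second, with all bonds equal to $J$, Eq. (11) gives $C\chi_{xy}\ge\delta_{xy}+J\chi_{x\pm1,y}$. Hence

$$e^{-C|I|}\le X_I\le C\beta.\tag{15}$$

*Proof of Theorem 1(b).* Join two adjacent intervals and expand in the bond between them. All terms are nonnegative. Keeping the first-order term and using (14), we get $X_{I\cup I'}\ge c_TX_IX_{I'}$. By (15) and Kingman's subadditive ergodic theorem [20], $-L^{-1}\ln X_{[1,L]}$ converges almost surely to a finite constant.

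We next show that, for every $\Lambda\supset[0,L]$,

$$c_TX_{[1,L-1]}\le g_{0L}\le C_TX_{[1,L-1]}.\tag{16}$$

For the lower bound, keep the terms with no hops on the bonds leaving $[0,L]$, and one hop on each of $(0,1)$ and $(L-1,L)$. The isolated sites $0$ and $L$ have $G(t)\ge c_T$, and (14) controls the normalization.

For the upper bound, give the bond $(0,1)$ strength $j$ and put $Y=\chi_{0L}+\chi_{1L}$. Equation (12) implies $\partial_jY\le C\beta Y$ and $\partial_jG_{0L}\le CY$. Integrating from $j=0$ bounds $G_{0L}$ by $C_T\chi_{1L}$, evaluated in the chain cut at $(0,1)$. The same argument at $(L-1,L)$ completes (16).

Thus $\xi^{-1}(T)$ exists. Applying (3) on $[0,L]$ and letting $L\to\infty$ gives (4). $\square$

### C. Tunneling Across Barriers

From now on we assume the setting of Theorem 2, with $T$ small. A *barrier* is a block of $4r$ sites on which $\epsilon_x\ge\mu_*+2J\cosh\alpha$. Barriers play the role of the weak links in strong-disorder theory [21].

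**Lemma 4.** *Let $\mu\le\mu_*$, and cut an interval $I$ into $I_1,I_2$ at the central bond of a barrier contained in $I$. Then $T\ln Z$ changes by at most $C(e^{-\alpha r}+e^{-c\beta})$. If $e^{-\alpha r}=O(T^3)$, then also*

$$X_I=\Theta\,X_{I_1}X_{I_2}\,[1+O(T^2)],\tag{17}$$

*where $\Theta\in[J,C]$ depends on the barrier but not on $T$ or the rest of the sample.*

*Proof.* Let $(u,v)$ be the central bond, with strength $j\in[0,J]$. Let $x_\pm$ be the sites just outside the barrier, and put $m=2J(\cosh\alpha-1)$.

By (13), $\partial_tG\le-(h-\mu)G$. Inside the barrier,

$$C\big[e^{-mt}+e^{-\alpha(x-x_-)}+e^{-\alpha(x_+-x)}\big]$$

is a supersolution that dominates the initial and boundary values. The maximum principle gives $g_{xy}\le C(e^{-\alpha r}+e^{-m\beta})$ for $x$ in the central $2r$ sites. With (14), this proves the first claim.

Now suppose $e^{-\alpha r}=O(T^3)$, and let $h_c$ be the restriction of $h$ to those central sites. In (11), the term $w\chi$ is $O(T^2)$ there, and the boundary values of $\chi$ are $O(\beta)$. Let $M(j)$ and $M_0(j)$ be the $\{u,v\}$ blocks of $\chi$ and $(h_c-\mu)^{-1}$. The maximum principle gives

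$$M=M_0+O(T^2+\beta e^{-\alpha r})=M_0+O(T^2).$$

The entries of $M_0$ lie in $[0,1/m]$ and do not depend on $T$.

Let $x,y$ be the ends of $I$, and put $\mathbf p=(\chi_{xu},\chi_{xv})$ and $\mathbf q=(\chi_{uy},\chi_{vy})^{\mathsf T}$. With $S=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, the time integral of (12) gives

$$\partial_j\mathbf p=\mathbf p\,[SM_0+O(T^2)],\qquad\partial_j\mathbf q=[M_0S+O(T^2)]\,\mathbf q,\qquad\partial_j\chi_{xy}=\mathbf pS\mathbf q+O(T^2)\chi_{xy}.$$

The initial values are $X_{I_1}(1,0)$, $X_{I_2}(0,1)^{\mathsf T}$ and $0$.

Let $\mathbf p_0,\mathbf q_0$ solve the first two equations without error terms, starting from $(1,0)$ and $(0,1)^{\mathsf T}$. Gronwall's inequality gives (17) with $\Theta=\int_0^J\mathbf p_0S\mathbf q_0\,dj$. The integrand lies in $[1,C]$. $\square$

### D. Excitation Spectra

Consider an isolated interval $[1,\ell]$ with $\ell\ge2$. Since $H\ge\sum_x(Un_x^2/2-Cn_x)$, Eq. (10) gives

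$$\mu_k\ge E_k/k\ge Uk/(2\ell)-C.\tag{18}$$

Only indices $k\le C\ell$ can therefore have $|\mu_k-\mu|\le1$. The same lower bound on $H$, together with $K_0=\min\mathrm{spec}\,K\le0$, gives

$$\mathrm{Tr}\,(\hat N+1)e^{-(K-K_0)}\le e^{C\ell}.\tag{19}$$

We first show that two levels are rarely resonant together. The following bounds are many-body analogs of those of Wegner and Minami [22,23].

**Lemma 5.** *Let $0<\eta\le1$ and $0<2\ell\delta\le U$. The probability that some level lies within $\eta$ of $\mu$ is at most $C\ell^2\eta$. The probability that such a level also has an adjacent level within $\delta$ of it is at most $C\ell^{15}\eta\delta$.*

*Proof.* *Step 1: a small spacing forces a strong density response.* Suppose $\mu_{N+1}-\mu_N\le\delta$. Let $\nu_x^\pm$ be the densities in $\psi_{N\pm1}$. In Lemma 2, choose $\nu=(\nu^++\nu^-)/2$ and $\lambda=2\ell\delta$. In the state $\psi_{N+1}\otimes\psi_{N-1}$,

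$$\langle V\rangle=-\tfrac14\sum_x(\nu_x^+-\nu_x^-)^2\le-1/\ell,$$

because the differences sum to two. There is consequently a unit vector $\Psi$ in the sector $(N,N)$ with

$$\langle H+H'-2E_N\rangle_\Psi+\lambda\langle V\rangle_\Psi\le-\lambda/(2\ell).$$

In this sector $\|V\|\le4N^2$. It follows that $\langle V\rangle_\Psi\le-1/(2\ell)$ and $\langle H+H'-2E_N\rangle_\Psi\le4\lambda N^2$.

Let $P$ project onto $N$-particle energies at most $E_N+W$, where $W=2^{12}\lambda N^6\ell^2$. The vector $\Psi_0=(P\otimes P)\Psi$ satisfies $\|\Psi-\Psi_0\|\le1/(32N^2\ell)$. Therefore $\langle\Psi_0,V\Psi_0\rangle\le-1/(4\ell)$.

For some $x$, the operator $P(n_x-\nu_x)P$ must then have two eigenvalues with product at most $-1/(4\ell^2)$. They differ by at least $1/\ell$. Use their eigenvectors as trial states after shifting $\epsilon_x$ by $\pm F$, where $F=4\ell W$. This gives

$$2E_N(\epsilon_x)-E_N(\epsilon_x+F)-E_N(\epsilon_x-F)\ge F/\ell-2W=F/(2\ell).\tag{20}$$

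*Step 2: such a response is rare.* The energy $E_N$ is concave in $\epsilon_x$, with slope in $[0,N]$. The left side of (20) is thus nonnegative, and its integral over $\epsilon_x$ is at most $F^2N$. For $N\le C\ell$, the set $\mathcal A_{N,x}$ where (20) holds meets each line in the $\epsilon_x$ direction in measure at most $2\ell FN\le C\ell^{12}\delta$.

*Step 3: averaging over a common shift.* Adding $t$ to all site energies preserves $\mathcal A_{N,x}$ and moves each level by $t$. Let $\varrho=\prod_yf(\epsilon_y)$ and $\mathcal D=\sum_y\partial_{\epsilon_y}$. Since $\varrho(\epsilon)\le\int_0^\infty|\mathcal D\varrho(\epsilon+t)|\,dt$, every shift-invariant set $\mathcal A$ obeys

$$\mathbb P(\mathcal A,\ |\mu_k-\mu|\le\eta)\le2\eta\int_{\mathcal A}|\mathcal D\varrho|\,d\epsilon .$$

The integral is at most $C\ell$ for the whole space, and at most $C\ell^{13}\delta$ for $\mathcal A_{N,x}$. Summing over $k\le C\ell$, and in the second case also over $x$ and $N\in\{k-1,k\}$, proves both bounds. $\square$

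The next lemma shows that a particle crossing the chain cannot bypass an isolated resonance.

**Lemma 6.** *Let $\mu=\mu_{N+1}$, with all other levels at distance at least $\delta$. Put $\varphi_x=\langle\psi_N|b_x|\psi_{N+1}\rangle$ and $R=\varphi_1\varphi_\ell$. Then $R\ge e^{-C\ell^2}$. If $\delta\tau/\ell^2$ exceeds a sufficiently large constant, then in both $\psi_N$ and $\psi_{N+1}$,*

$$G_{1\ell}(t)\le C\ell^4\tau R\qquad(|t|\le\tau).$$

*Proof.* In Lemma 1, merge points 3 and 4 into the operator $n_y$. In the state $\psi_N$, sending point 1 to time $-\infty$ and point 2 to $+\infty$ gives

$$|\langle n_y\rangle_{N+1}-\langle n_y\rangle_N|\le\varphi_y^2 .$$

Thus $\sum_y\varphi_y^2\ge1$. Also, $\langle\psi_N|[K,b_x]|\psi_{N+1}\rangle=0$ and positivity imply $\varphi_{x\pm1}\le C\ell\varphi_x$. This proves the bound on $R$ and provides a bond $(u,v=u+1)$ with $\varphi_u\varphi_v\ge c\ell^{-2}$.

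With the same merged points, $Q_0$ and $Q_1$ are at most $C\ell\,G(1,2)$ in either state, because occupations never exceed $N+2$. Hence $Q_2\le C\ell\,G(1,2)$. Send point 2 to $+\infty$ in $\psi_N$, or to $-\infty$ in $\psi_{N+1}$. We obtain

$$G_{xy}(t)\le C\ell\,\varphi_x/\varphi_y\qquad\text{for all }t.\tag{21}$$

Next, consider $\langle\mathcal Tb_\ell(t)\sum_{x\le u}n_x(t')\,b_1^\dagger\rangle$ as a function of $t'$. It has equal limits at $\pm\infty$, and its only jump is $G_{1\ell}(t)$, at $t'=0$. The continuity equation therefore gives

$$G_{1\ell}(t)=J\int dt'\,\langle\mathcal Tb_\ell(t)\,(b_v^\dagger b_u-b_u^\dagger b_v)(t')\,b_1^\dagger\rangle .$$

The two terms have the same $Q_1$. Using $|Q_0-Q_1|\le Q_2$, we get an inequality of Simon's type [24]:

$$G_{1\ell}(t)\le J\int dt'\,\big[G_{1u}(t')G_{v\ell}(t-t')+G_{1v}(t')G_{u\ell}(t-t')\big].$$

For $|t'|\le2\tau$, the integrand is at most $C\ell^4R$, by (21). For $|t'|>2\tau$, the two time arguments have opposite signs. One factor then propagates with $N-1$ or $N+2$ particles, at an energy cost of at least $\delta$, so the integrand is at most $C\ell^2e^{-\delta|t'|/2}$. This tail contributes at most $\tau R$. $\square$

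For $1\le\theta\le2$, define

$$\Phi_\theta(z)=\ln\frac{\tanh(\theta z/2)}{\tanh(z/2)}.$$

These functions are smooth, with $0\le\Phi_\theta\le\Phi_2\le Ce^{-|z|}$. The function $\Phi_2(z)=-\ln[(1+\tanh^2(z/2))/2]$ is also the Rényi entropy of a two-level system with splitting $zT$. Writing $z_k=\beta(\mu_k-\mu)$, set

$$\mathcal E=\Big|\ln\frac{X(T/\theta)}{X(T)}-\sum_k\Phi_\theta(z_k)\Big|+\Big|S_2(T)-\sum_k\Phi_2(z_k)\Big| .$$

**Lemma 7.** *One always has $\mathcal E\le C(\ell+\ln\beta)$. If $\omega=1/400$ and $\ell\le T^{-\omega}$, the disorder average satisfies $\mathbb E\,\mathcal E\le CT^{5/4-19\omega}$.*

*Proof.* The first bound follows from (15), (18) and (19). For the second, choose

$$\eta=T^{1-3\omega},\qquad\delta=T^{1/4},\qquad\tau=T^{-3\omega}/\delta .$$

Call an error *negligible* if it is $O(\exp(-cT^{-3\omega}))$. It remains so after multiplication by $e^{C\ell^2}$ or by any power of $\beta$. The estimates below apply at both $T$ and $T/\theta$.

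In the spectral sum

$$G_{1\ell}(t)=Z^{-1}\sum_{i,i'}e^{-(\beta-t)K_i-tK_{i'}}\langle i|b_\ell|i'\rangle\langle i'|b_1^\dagger|i\rangle,$$

the states with $K_i-K_0\ge E$ contribute at most $e^{C\ell-(\beta-t-1)E}$ when $\beta-t\ge1$, by Cauchy–Schwarz and (19). The same holds for $i'$, with $t$ in place of $\beta-t$. We distinguish three cases.

*No level lies within $\eta$ of $\mu$.* By (10), $K$ has a unique ground state and a gap of at least $\eta$. We may take $i$ to be the ground state for $t\le\beta/2$, and $i'$ for $t\ge\beta/2$. Thus $X$ differs negligibly from its $T=0$ value. The entropy and the level sums are negligible as well. By (15), so is $\mathcal E$.

*One level has $\varepsilon=\mu_{N+1}-\mu\in[-\eta,\eta]$, and its neighbors are farther than $\delta$ from it.* By (10), all states other than $\psi_N,\psi_{N+1}$ have excitation energy at least $\delta/2$. For $\tau\le t\le\beta-\tau$, up to a negligible error,

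$$G_{1\ell}(t)=\frac{R\,e^{-t\varepsilon}}{1+e^{-\beta\varepsilon}}.$$

For the remaining times, up to a negligible error, $G_{1\ell}$ is a convex combination of the two functions in Lemma 6, taken at $t$ or $t-\beta$. The change of chemical potential costs at most a factor $e^{\tau\eta}\le2$. Therefore

$$X(T)=R\left[\frac{\tanh(\beta\varepsilon/2)}{\varepsilon}+O(\ell^4\tau^2)\right].$$

The first term is at least $1/(2\eta)$. The entropy differs negligibly from $\Phi_2(\beta\varepsilon)$, and the other levels contribute negligibly. Hence $\mathcal E\le C\eta\ell^4\tau^2\le CT^{1/2-13\omega}$. This case has probability at most $C\ell^2\eta$, so it contributes $O(T^{3/2-18\omega})$.

*All other samples.* By Lemma 5, they contribute at most $C\ell^{15}\eta\delta(\ell+\ln\beta)\le CT^{5/4-19\omega}$. $\square$

### E. The Low-Temperature Law

We can now prove Theorem 2.

*Compressibility.* For an interval $I$, let $\Pi_I(E)=\sum_k(E-\mu_k)_+$. By (10), this is the zero-temperature limit of $T\ln Z$ at chemical potential $E$. Define

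$$D_L(E)=\mathbb E\big[\Pi_{[0,L]}(E)-\Pi_{[1,L]}(E)\big].$$

The bracket is bounded by (14), and the Cesàro means of $D_L$ converge to $p_0$.

Take $r=\lceil10\alpha^{-1}\ln L\rceil$. By (6), a given block is a barrier with probability at least $cL^{-0.004}$. So $[1,L]$ contains a barrier except with probability $O(L^{-10})$. After cutting there, everything to its right cancels in the bracket. Lemma 4 then gives $D_{L'}-D_L=O(L^{-10})$ for all $L'\ge L$, uniformly on compact ranges of $E\le\mu_*$.

We also have $|D_L'''|\le CL^3$. One derivative produces a particle number $O(L)$, and the other two can be moved onto $\varrho$, with $\int|\mathcal D^2\varrho|\le CL^2$. The interpolation inequality

$$\|u''\|_\infty\le C\big(\|u\|_\infty+\|u\|_\infty^{1/3}\|u'''\|_\infty^{2/3}\big)$$

gives $(D_{2L}-D_L)''=O(L^{-4/3})$. This is summable over dyadic $L$, so $p_0$ is twice continuously differentiable up to $\mu_*$.

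The filling vanishes for $E\le-\Delta-2J$. For larger $E$, a long interval has $\mu_1<E$ with positive probability, and $\Pi$ is superadditive by (14). Hence $n(E)>0$, and the range of fillings described in Section II is nonempty.

*Fragments.* Now take $r=\lceil3\alpha^{-1}\ln\beta\rceil$ and partition the chain into blocks of $4r$ sites. Each block is independently a barrier, with probability

$$q\ge cT^{0.0012}\ge T^{\omega/2}.$$

Cut all these barriers at their centers. Let an overline denote the sum of a quantity over the resulting fragments, per site of the infinite chain. It exists by the ergodic theorem.

A fragment is longer than $\ell$ with probability at most $(1-q)^{\ell/(4r)-1}$. By the first bound of Lemma 7, fragments longer than $T^{-\omega}$ contribute less than any power of $T$ to $\overline{\mathcal E}$. For shorter ones, we drop the condition that the interval be a fragment and sum over its length. This gives

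$$\overline{\mathcal E}\le CT^{5/4-20\omega}=CT^{6/5}.$$

Apply Lemma 4 successively, with the same cuts for all $\theta\in[1,2]$. We obtain

$$\xi^{-1}(T/\theta)=-\overline{\ln[\Theta X(T/\theta)]}+O(T^2),\qquad s_2(T)=\overline{S_2(T)}+O(T^2).\tag{22}$$

The factors $\Theta$ cancel between the two temperatures. Therefore

$$\begin{aligned}\xi^{-1}(T)-\xi^{-1}(T/\theta)&=\overline{\textstyle\sum_k\Phi_\theta(z_k)}+O(T^{6/5}),\\ s_2(T)&=\overline{\textstyle\sum_k\Phi_2(z_k)}+O(T^{6/5}).\end{aligned}\tag{23}$$

Taking $\theta=2$ proves (7).

*The level sum.* Lemma 4 at zero temperature gives $\overline{\Pi(E)}=p_0(E)+O(T^3)$ for $E\le\mu_*$. For larger $E$, both functions are $O(1+E^2)$, while $\Phi_2(\beta(E-\mu))$ and its derivatives are exponentially small. Two integrations by parts give

$$\overline{\textstyle\sum_k\Phi_2(z_k)}=\int\beta^2\Phi_2''(\beta(E-\mu))\,\overline{\Pi(E)}\,dE=\int\Phi_2(\beta(E-\mu))\,dn(E)+O(T^2).\tag{24}$$

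Now $\Phi_2(z)=\ln\coth(|z|/2)-\ln\coth|z|$, and $\int_{\mathbb R}\ln\coth(|z|/2)\,dz=\pi^2/2$. By continuity of $\kappa$, the expression (24) equals $\frac{\pi^2}{4}\kappa T+o(T)$.

*Summation over temperatures.* Since $0\le\Phi_\theta\le\Phi_2$, the first line of (23) is $O(T)$ uniformly in $\theta$. Hence $\xi^{-1}(T)$ converges as $T\to0$. Sum (23) and (24) over $T,T/2,T/4,\dots$, using $\sum_{k\ge0}\Phi_2(2^kz)=\ln\coth(|z|/2)$. This gives (8) and the first equality in (9).

Summing (2) in the same way gives $p(T,\mu)-p_0(\mu)=\frac{\pi^2}{6}\kappa T^2+o(T^2)$. The pressure is convex in $T$, so this expansion may be differentiated:

$$s(T)=\frac{\pi^2}{3}\kappa T+o(T).$$

This completes (9). It also confirms the linear entropy expected for the BG [2].

*Finiteness of $\xi_0$.* The last $2r$ sites of each fragment belong to a barrier. Equation (11) and the maximum principle give $X\le C\beta e^{-2\alpha r}\le CT^5$. There are $q/(4r)$ fragments per site, so (22) implies $\xi^{-1}(T)\ge T^{\omega}$ for small $T$. Consequently $\xi_0^{-1}\ge T^\omega-CT$, which is positive for small enough $T$. $\square$

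## IV. Outlook and Perspectives

We have shown that entropy limits thermal decoherence throughout the interaction–disorder plane, for random and quasiperiodic lattices alike. Equation (5) gives a quantitative equilibrium form of the argument used in [3,4]. Under condition (6), the additive ansatz (1) holds with no fitted thermal length, since $\xi_T^{-1}\simeq\frac{\pi^2}{2}\kappa T$. The kernel in (8) is that of the clean hard-core gas [7]. Here it holds at every $U>0$, with the interacting equation of state in place of the one-particle density of states.

The exact law has a narrower scope than the bound. Its proof needs smooth disorder and long, nearly empty barriers, so it does not cover quasiperiodic lattices or the vicinity of the superfluid transition. In addition, $\xi$ is the decay length of a typical infinite sample, whereas the measured momentum width is an average over finite tubes. The weak temperature dependence found for small quasiperiodic systems [5] therefore does not conflict with (9).

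An open question is whether the ratio $(\xi^{-1}-\xi_0^{-1})/s$ tends to $3/2$ in the whole BG phase. Luttinger-liquid theory [25] predicts the value $3/(2K_L)$ in a superfluid, and the Luttinger parameter is expected to satisfy $K_L\ge3/2$ in a random potential [1]. If both expectations hold, the ratio jumps from at most $1$ to $3/2$ at the transition, which could then be located from coherence and entropy alone.
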